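# Optimal Sobolev inequalities on complete manifolds under Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optimal Sobolev inequality of Hebey and Vaugon holds on every complete manifold of dimension at least three with bounded Ricci curvature and positive injectivity radius. This settles a question they raised in 1995. In dimension three no upper curvature bound is needed. In higher dimensions we characterize the manifolds with Ricci curvature bounded below on which the inequality holds. Under lower bounds on the Ricci curvature and the injectivity radius alone, we determine for every $1\le p<n$ the strongest valid form of the optimal $L^p$ inequality. This answers a question of Morpurgo and Qin.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge2$. For $1\le p<n$, let $p^*=np/(n-p)$, and let $K=K(n,p)$ be the best constant in $\|u\|_{p^*}\le K\|\nabla u\|_p$ on $\mathbb R^n$ [3, 19]. For $0<\theta\le p$, we say that $(I_p^\theta)$ holds on $M$ if there is a constant $B$ such that
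$$\|u\|_{p^*}^\theta\le K^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta\qquad\text{for all }u\in W^{1,p}(M).$$
The constant $K$ can never be lowered, and the statement becomes stronger as $\theta$ increases.

### Previous results

- Hebey and Vaugon [13] proved $(I_2^2)$ when $|\mathrm{Rm}|$ and $|\nabla\mathrm{Rm}|$ are bounded and $\mathrm{inj}(M)>0$. They suggested that bounded Ricci curvature might replace these curvature bounds [13, p. 272], and proved this when $M$ is conformally flat outside a compact set.
- For $1<p<n$, Druet [5] proved $(I_p^{\min(p,2)})$ on closed manifolds. Aubin and Li [4] proved it under the above bounds on $\mathrm{Rm}$, $\nabla\mathrm{Rm}$ and $\mathrm{inj}$.
- When Ricci is bounded below and $\mathrm{inj}(M)>0$, Hebey [10] obtained the inequalities with $K+\varepsilon$ in place of $K$. For $n\ge4$, $(I_2^2)$ forces the scalar curvature to be bounded above [11, Prop. 5.1].
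- When Ricci is bounded and $\mathrm{inj}(M)>0$, Morpurgo, Nardulli and Qin [16] proved $(I_p^1)$. They left exponents $\theta>1$ open.
- When Ricci is bounded below and $\mathrm{inj}(M)>0$, Morpurgo and Qin [17] proved $(I_p^\theta)$ for $\theta<1$. They asked whether $(I_p^1)$ holds.

### New results

Let $\omega$ be the volume of the Euclidean unit ball, and let $\varepsilon_n>0$ be the constant in Anderson's theorem, recalled in Section 2. For $\Lambda,\iota>0$ we consider two hypotheses.

**(H1)** $\mathrm{Ric}\ge-\Lambda g$ and $\mathrm{inj}(M)\ge\iota$.

**(H2)** $|\mathrm{Ric}|\le\Lambda$, and either $\mathrm{inj}(M)\ge\iota$, or $|B(x,r)|\ge(1-\varepsilon_n)\omega r^n$ for all $x\in M$ and $r\le\iota$.

**Theorem 1.** *Assume (H2). Every inequality $(I_p^\theta)$ that holds on the round sphere $S^n$ holds on $M$, with $B=B(n,p,\theta,\Lambda,\iota)$. In particular, $(I_p^{\min(p,2)})$ holds for all $1\le p<n$, and $(I_2^2)$ holds for $n\ge3$.*

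Define
$$\theta_*(n,p)=\begin{cases}1,&1\le p\le\sqrt n,\\[2pt] \left(1+\frac1p-\frac{p-1}{n-p}\right)^{-1},&\sqrt n<p<\frac{n+1}2,\\[2pt] p,&\frac{n+1}2\le p<n.\end{cases}$$

**Theorem 2.** *(a) Under (H1), $(I_p^{\theta_*})$ holds for all $1\le p<n$, with $B=B(n,p,\Lambda,\iota)$. In particular, $(I_p^1)$ always holds, and $(I_2^2)$ holds when $n=3$.*

*(b) For each $n\ge2$ there is a complete metric on $\mathbb R^n$ satisfying (H1) for which $(I_p^\theta)$ fails whenever $\theta_*(n,p)<\theta\le p$.*

**Theorem 3.** *Let $n\ge4$, and suppose that Ricci is bounded below. Then $(I_2^2)$ holds if and only if*
$$\sup_M\mathrm{Scal}<\infty\qquad\text{and}\qquad\lim_{r\to0}\ \inf_{x\in M}\frac{|B(x,r)|}{\omega r^n}=1 .$$

These results rest on new isoperimetric estimates. For a set $E$ of finite perimeter $P(E)$ and finite positive volume, put
$$r_E=(|E|/\omega)^{1/n},\qquad \mathcal I(E)=\frac{P(E)}{n\omega r_E^{n-1}}.$$
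The ratio $\mathcal I$ is scale invariant and equals $1$ for Euclidean balls.

**Theorem 4.** *(a) Under (H1), $\mathcal I(E)\ge1-Cr_E$ whenever $r_E\le r_1$.*

*(b) Under (H2), let $S=\sup_M\mathrm{Scal}$ and $2<\kappa<4$. Whenever $r_E\le r_1$,*
$$\mathcal I(E)\ge1-\frac{S}{2n(n+2)}r_E^2-Cr_E^\kappa .$$
*Here $C,r_1>0$ depend only on $n,\Lambda,\iota$, and in (b) also on $\kappa$.*

Small geodesic balls show that the coefficient of $r_E^2$ is sharp. This coefficient was previously obtained on closed manifolds [6], and under bounded sectional curvature with positive injectivity radius [18]. The deficits known under Ricci bounds were $O(r_E)$ for two-sided bounds [16], and $O(r_E^\alpha)$ with $\alpha<1$ under (H1) [17].

### Method

We follow the local-to-global scheme that Yang [20] used for Trudinger–Moser inequalities (see also [10]). One proves a uniform inequality in harmonic charts with an additive right-hand side, and sums it over a Gromov covering. Summation alone loses too much for Theorem 4. We therefore apply it at the scale of the set itself, where it shows that an almost optimal set concentrates in one ball. A truncation argument, of the kind introduced by Almgren and used in [8], then removes the rest of the set at no cost.

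Inside one chart, the Fusco–Julin stability theorem reduces the problem to the first variation in the metric. This variation is a weighted average of the scalar curvature, so no control of the full curvature tensor is needed. Under (H1), we control this average by a potential estimate derived from the Bianchi identity.

Constants $C,c>0$ may change from line to line. They depend only on $n,\Lambda,\iota$ and the fixed exponents. Euclidean balls are written $\mathbb B_r(y)$, with $\mathbb B_r=\mathbb B_r(0)$.

## 2. Charts

We use two published results; see also [12].

- **Anderson–Cheeger [2].** Under (H1), for each $q\in(n,\infty)$, every point has harmonic coordinates on a ball of uniform radius in which $(g_{ij})$ is uniformly elliptic and uniformly bounded in $W^{1,q}$.
- **Anderson [1, §§2–3].** There is $\varepsilon_n>0$ such that, under (H2), the same holds with uniform $C^{1,\alpha}$ bounds, for each $\alpha<1$.

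Under (H1), take $q=8n$ and $\gamma=1-n/q$. Under (H2), take $q\ge8n$ and $\gamma=2-n/q$. In both cases put
$$\kappa=\frac{2q\gamma}{q+1}\le2+\gamma.$$
Under (H1) we have $\kappa>3/2$. Under (H2) we have $\kappa>3$ and $\kappa\to4$ as $q\to\infty$, so it suffices to prove Theorem 4(b) for these values of $\kappa$.

There is a uniform $\rho>0$ such that each $x\in M$ has a smooth chart $\psi:\mathbb B_\rho\to M$, with $\psi(0)=x$, in which $h=\psi^*g-\delta$ satisfies
$$\sup_{\mathbb B_s}|h|+s^{1-n/q}\|\partial h\|_{L^q(\mathbb B_s)}\le Cs^\gamma\qquad(0<s\le\rho).\tag{1}$$
Under (H1), arrange $h(0)=0$ by a linear change of coordinates and use Morrey's inequality. Under (H2), a further quadratic change with bounded coefficients gives $\partial h(0)=0$, and we use the $C^{1,1-n/q}$ bound.

Shrinking $\rho$, we may assume that $|h|$ is small and that
$$d(x,\psi(z))=|z|\big(1+O(|z|^\gamma)\big),\qquad B(x,s/2)\subset\psi(\mathbb B_s)\subset B(x,2s).\tag{2}$$

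In a chart, traces and repeated indices refer to $\delta$. The linearized Ricci tensor is
$$R'_{ij}=\tfrac12\big(\partial_k\partial_ih_{jk}+\partial_k\partial_jh_{ik}-\Delta h_{ij}-\partial_i\partial_j\operatorname{tr}h\big).$$
It satisfies
$$\operatorname{tr}R'=\partial_i\partial_jh_{ij}-\Delta\operatorname{tr}h,\qquad\partial_iR'_{ij}=\tfrac12\partial_j\operatorname{tr}R'.\tag{3}$$
The Christoffel symbols differ from their linearizations by $O(|h||\partial h|)$. The coordinate formulas for curvature therefore give
$$\mathrm{Ric}_{ij}=R'_{ij}+\partial_k\Phi_{ijk}+\Psi_{ij},\qquad \mathrm{Scal}=\operatorname{tr}R'+\partial_k\Phi_k+\Psi,\tag{4}$$
where each $\Phi$ is $O(|h||\partial h|)$ and each $\Psi$ is $O(|\partial h|^2)$.

## 3. A local isoperimetric inequality

We use the theorem of **Fusco and Julin** [7, Thm. 1.1]. Suppose that $F\subset\mathbb R^n$ has volume $\omega$ and perimeter $n\omega(1+D)$, and let $\nu$ be its outer normal. Then there is $y\in\mathbb R^n$ such that, with $e=(z-y)/|z-y|$,
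$$|F\triangle\mathbb B_1(y)|^2+\int_{\partial^*F}|\nu-e|^2\le C(n)D.\tag{5}$$

**Lemma 5.** *Let $g=\delta+h$ be a smooth metric on $\mathbb B_{R+3}$, and suppose that $\eta=\|h\|_\infty+\|\partial h\|_{L^q}$ is sufficiently small. Let $F\subset\mathbb B_R$ have finite perimeter and Lebesgue measure $\omega$. Then for some $y$ with $|y|\le R+1$,*
$$\mathcal I_g(F)\ge1-\frac1{4n\omega}\int_{\mathbb B_1(y)}(1-|z-y|^2)\,\mathrm{Scal}_g\,dz-C\eta^{2q/(q+1)}.$$
*The smallness threshold and $C$ depend only on $n,q,R$.*

*Proof.* All integrals in this proof are Euclidean. Put $T=(\operatorname{tr}h)\delta-h$ and
$$\mathcal L(G)=\int_{\partial^*G}T(\nu,\nu)-(n-1)\int_G\operatorname{tr}h.$$
Let $|y|\le R+1$, $G=\mathbb B_1(y)$ and $w=1-|z-y|^2$. Integration by parts gives
$$\int_Gw\,\partial_i\partial_jh_{ij}=2\int_{\partial G}h(\nu,\nu)-2\int_G\operatorname{tr}h,$$
$$\int_Gw\,\Delta\operatorname{tr}h=2\int_{\partial G}\operatorname{tr}h-2n\int_G\operatorname{tr}h.$$
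Since $w$ vanishes on $\partial G$, (3) and (4) yield
$$\int_Gw\,\mathrm{Scal}_g=-2\mathcal L(G)+O(\eta^2).\tag{6}$$
In particular, this integral is $O(\eta)$.

Let $D\ge0$ be the Euclidean deficit of $F$, as in (5), and fix a small $D_0=D_0(n)\in(0,1)$. If $D\ge D_0$, then $\mathcal I_g(F)\ge1+D_0/2$ for small $\eta$, and $y=0$ works.

Suppose that $D<D_0$, and take $y$ from (5). Since $D_0$ is small, $G=\mathbb B_1(y)$ meets $F$, so $|y|\le R+1$. The volume density of $g$ is $1+\frac12\operatorname{tr}h+O(\eta^2)$. Its perimeter density is
$$\sqrt{\det g}\,(g^{ij}\nu_i\nu_j)^{1/2}=1+\tfrac12T(\nu,\nu)+O(\eta^2).$$
Hence
$$\mathcal I_g(F)=1+D+\frac{\mathcal L(F)}{2n\omega}+O(\eta D+\eta^2).\tag{7}$$

We now compare $\mathcal L(F)$ with $\mathcal L(G)$. By (5), replacing $T(\nu,\nu)$ by $T(e,\nu)$ on $\partial^*F$ costs at most $C\eta\sqrt D$. On $\partial G$ we have $e=\nu$. Apply the divergence theorem to $Te$ on both sets. The singularity at $y$ contributes nothing, because $Te$ is bounded and $n\ge2$. We obtain
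$$|\mathcal L(F)-\mathcal L(G)|\le C\eta\sqrt D+C\int_{F\triangle G}\Big(|\partial h|+\frac{\eta}{|z-y|}+\eta\Big).$$
Since $\operatorname{div}e=(n-1)/|z-y|$ and $|F|=|G|$,
$$(n-1)\int_{F\triangle G}\Big|\frac1{|z-y|}-1\Big|=n\omega-\int_{\partial^*F}e\cdot\nu\le\frac12\int_{\partial^*F}|\nu-e|^2\le CD.$$
Also $\int_{F\triangle G}|\partial h|\le\eta|F\triangle G|^{1-1/q}$. By (5) and Young's inequality,
$$\frac{|\mathcal L(F)-\mathcal L(G)|}{2n\omega}\le C\eta D^{(q-1)/(2q)}\le\frac D2+C\eta^{2q/(q+1)}.$$
Insert this and (6) into (7). The remaining $D/2$ absorbs the term $O(\eta D)$. ∎

## 4. From local to global

In this section we assume (H1) or (H2), and write $a=(n-1)/n$.

**Lemma 6.** *Let $r=r_E$ be sufficiently small.*

*(a) We have $\mathcal I(E)\ge1-o(1)$ as $r\to0$, uniformly in $E$ and $M$.*

*(b) If $\mathcal I(E)\le2$, then $|E\cap B(x,r)|\ge c_0|E|$ for some $x\in M$, with a uniform $c_0\in(0,\frac12)$.*

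*Proof.* For $t\le\rho/4$, take a maximal $t/2$-separated set $\{x_j\}$. By Bishop–Gromov, the balls $B_j=B(x_j,t)$ have uniformly bounded overlap. Choose a Lipschitz partition of unity $\{\chi_j\}$ subordinate to them, with $\sum_j|\nabla\chi_j|\le C/t$. The sharp Euclidean Sobolev inequality in $BV$ and (1) give
$$n\omega^{1/n}\|\chi_j1_E\|_{1/a}\le(1+Ct^\gamma)\Big(\int_{\partial^*E}\chi_j+\int_E|\nabla\chi_j|\Big).$$
Summing over $j$,
$$n\omega^{1/n}\sum_j\|\chi_j1_E\|_{1/a}\le(1+Ct^\gamma)\big(P(E)+C|E|/t\big).\tag{8}$$
The sum on the left is at least $|E|^a$. Taking $t=\sqrt r$ proves (a).

For (b), take $t=r$. By Hölder's inequality and (8),
$$|E|=\sum_j\|\chi_j1_E\|_1\le C|E|^a\sup_j|E\cap B_j|^{1/n}.\qquad∎$$

**Lemma 7.** *Put $\sigma=12^{-n}$. There are uniform constants $\varepsilon_0\in(0,\frac12]$, $L\ge1$ and $r_0>0$ with the following property. If $r=r_E\le r_0$ and $\mathcal I(E)\le1+\varepsilon_0$, then there are $x\in M$ and $F\subset E\cap B(x,Lr)$ such that $m=1-|F|/|E|$ satisfies*
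$$m\le\sigma,\qquad\mathcal I(F)+m\le\mathcal I(E).$$

*Proof.* Choose $\varepsilon_0$ so that
$$(1-\varepsilon_0)\big(m^a+(1-m)^a\big)\ge1+2\varepsilon_0\qquad\text{for }m\in[\sigma,1-c_0].$$
By Lemma 6(a), choose $r_0$ so that $\mathcal I\ge1-\varepsilon_0$ for all sets of volume at most $\omega r_0^n$.

Take $x$ from Lemma 6(b), and put $F_t=E\cap B(x,tr)$ and $m(t)=1-|F_t|/|E|$. The function $m$ is nonincreasing and locally absolutely continuous, and $m(1)\le1-c_0$. By the coarea formula, for almost every $t$,
$$P(F_t)+P(E\setminus F_t)\le P(E)+2\omega r^{n-1}|m'(t)|.$$
Thus, for almost every $t\ge1$,
$$\mathcal I(F_t)(1-m)^a+(1-\varepsilon_0)m^a\le\mathcal I(E)+\tfrac2n|m'|.\tag{9}$$
As long as $m\ge\sigma$, this gives $|m'|\ge\varepsilon_0$. Hence $m(t_1)\le\sigma$ for $t_1=1+1/\varepsilon_0$.

Put $L=t_1+1$, and suppose that no $F_t$ with $t\in[t_1,L]$ satisfies the conclusion. Then $m>0$ on this interval, and
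$$\mathcal I(F_t)(1-m)^a\ge(\mathcal I(E)-m)(1-m)\ge\mathcal I(E)-3m.$$
Since $m^{1/n}\le1/12$, (9) gives
$$\tfrac2n|m'|\ge\tfrac12m^a-3m\ge\tfrac14m^a.$$
So $(m^{1/n})'\le-1/8$ almost everywhere on an interval of length one. This contradicts $m(t_1)^{1/n}\le1/12$. ∎

Let $E,F,x$ be as in Lemma 7, with $r$ small. In the chart at $x$, the set $F$ has Lebesgue measure $\omega s^n$, where $s=r_F(1+O(r^\gamma))$. In particular $r/3\le s\le2r$.

Dilate by $1/s$ and apply Lemma 5, with $R=6L$, to the metric $\delta+h(s\,\cdot)$. By (1) we have $\eta\le Cr^\gamma$. Therefore
$$\mathcal I(E)\ge1+m-\frac{s^2}{4n\omega}\int_{\mathbb B_1(y)}(1-|z-y|^2)\,\mathrm{Scal}(\psi(sz))\,dz-Cr^\kappa.\tag{10}$$
By (2), all the points $\psi(sz)$ in this integral lie in $B(x,32Lr)$.

**Proof of Theorem 4(b).** If $\mathcal I(E)>1+\varepsilon_0$, the claim is immediate for small $r$. Otherwise we use (10). The weight is nonnegative and has integral $2\omega/(n+2)$, so
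$$\mathcal I(E)\ge1+m-\frac{Ss^2}{2n(n+2)}-Cr^\kappa .$$
We have $|S|\le C$ and $|s^2-r^2|\le mr^2+Cr^{2+\gamma}$. For small $r$, the error in replacing $s$ by $r$ is absorbed by $m$ and $Cr^\kappa$. ∎

## 5. Scalar curvature under a lower Ricci bound

Let $d\mu=\max(\mathrm{Scal},0)\,dv_g$.

**Proposition 8.** *Under (H1), there is a uniform $\rho_1>0$ such that*
$$\int_{B(x,\rho_1)}d(x,y)^{1-n}\,d\mu(y)\le C\qquad\text{for all }x\in M.$$

*Proof.* Write $d=d(x,\cdot)$ and $A=\mathrm{Ric}+\Lambda g\ge0$.

*Step 1: the radial component.* Every unit-speed geodesic $\xi:[-\iota/2,\iota/2]\to M$ is minimizing. The second variation formula gives
$$\int\mathrm{Ric}(\xi',\xi')\phi^2\le(n-1)\int(\phi')^2$$
for $\phi$ vanishing at the endpoints. Take a fixed $\phi$ equal to $1$ on $[0,\iota/4]$. Since $A\ge0$, we get $\int_0^{\iota/4}A(\xi',\xi')\le C$. Integrating in polar coordinates and using Bishop's upper bound for the Jacobian,
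$$\int_{B(x,\iota/4)}A(\nabla d,\nabla d)\,d^{1-n}\,dv_g\le C.\tag{11}$$

*Step 2: in the chart, $\nabla d$ is close to $e=z/|z|$.* We bound $H=\Delta_gd$ on both sides, as in [2]. Along a radial geodesic, $H$ is finite on $(0,\iota)$ and satisfies $H'\le-H^2/(n-1)+\Lambda$. Hence
$$-C\le H\le C/d\qquad\text{for }0<d\le\iota/2.$$
The upper bound is Laplacian comparison. If the lower bound failed, $H$ would reach $-\infty$ before time $\iota$. Thus $|\Delta_gd^2|\le C$ on $B(x,\iota/2)$.

For small $s$, put $f_s(z)=s^{-2}d(\psi(sz))^2$ on $\mathbb B_2$. This function solves a divergence-form elliptic equation with bounded right-hand side. The coefficients are uniformly $C^{0,\gamma}$, by (1) and Morrey's inequality. By (2), $f_s-|z|^2=O(s^\gamma)$.

The interior estimate [9, Thm. 8.32] bounds $f_s$ in $C^{1,\gamma}(\mathbb B_{3/2})$. By interpolation, $\partial f_s\to2z$ on $\{|z|=1\}$ as $s\to0$, at a uniform rate. Hence there is a uniform $\rho_2\le\min(\rho,\iota/8)$ such that
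$$|\nabla d-e|^2\le\frac1{8(n-1)}\qquad\text{on }\mathbb B_{\rho_2}\setminus\{0\}.$$
Since $A\ge0$, on this set we have
$$(n-1)A(e,e)\le2(n-1)A(\nabla d,\nabla d)+\tfrac14\operatorname{tr}A.\tag{12}$$

*Step 3: the Bianchi identity.* Test the trace of the first formula in (4) against a fixed nonnegative cutoff equal to $1$ on $\mathbb B_{\rho_2/2}$, and integrate by parts once. This gives
$$\int_{\mathbb B_{\rho_2/2}}\operatorname{tr}A\,dz\le C.\tag{13}$$

Let $\zeta\ge0$ be a fixed cutoff supported in $\mathbb B_{\rho_2/2}$ and equal to $1$ on $\mathbb B_{\rho_2/4}$. Put
$$X=\zeta|z|^{1-n}z,\qquad Y_{ij}=\tfrac12(\partial_iX_j+\partial_jX_i)-\tfrac12(\operatorname{div}X)\delta_{ij}.$$
Then
$$Y=\zeta|z|^{1-n}\big(\tfrac12\delta-(n-1)e\otimes e\big)+O(1),\qquad|\partial Y|\le C|z|^{-n}.$$
The field $X$ is compactly supported and lies in $W^{1,1}$. Hence (3) gives $\int R'_{ij}Y_{ij}\,dz=0$.

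Now use (4) and integrate by parts. There is no boundary term at the origin, since $h$ is smooth and $h(0)=0$. By (1),
$$\Big|\int\mathrm{Ric}_{ij}Y_{ij}\,dz\Big|\le C\int_{\mathbb B_{\rho_2}}\Big(\frac{|h||\partial h|}{|z|^n}+\frac{|\partial h|^2}{|z|^{n-1}}\Big)dz\le C\sum_{k\ge0}(2^{-k}\rho_2)^{2\gamma-1}\le C.$$
Since $\int|Y|\le C$, the same bound holds with $A$ in place of $\mathrm{Ric}$. Using (13) for the $O(1)$ part of $Y$, we get
$$\int\zeta|z|^{1-n}\big(\tfrac12\operatorname{tr}A-(n-1)A(e,e)\big)dz\le C.$$
All these integrals are finite because $g$ is smooth. By (11) and (12), it follows that $\int\zeta|z|^{1-n}\operatorname{tr}A\,dz\le C$. Finally, $\max(\mathrm{Scal},0)\le2\operatorname{tr}A$, so we may take $\rho_1=\rho_2/8$. ∎

**Proof of Theorem 4(a).** We may assume that $\mathcal I(E)\le1+\varepsilon_0$. With $r=r_E$, Lemma 7 and (10) provide a point $x$ such that
$$|E\setminus B(x,Lr)|\le\sigma|E|,\qquad\mathcal I(E)\ge1-Cr^{2-n}\mu(B(x,32Lr))-Cr^{3/2}.\tag{14}$$
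Proposition 8 implies $\mu(B(x,t))\le Ct^{n-1}$ for $t\le\rho_1$. The claim follows. ∎

## 6. The Sobolev inequalities

### 6.1. Rearrangement

Shrink $r_1\le\min(1,r_0)$ uniformly so that $\omega r_1^n<|M|$. Under (H1), require also that $44Lr_1\le\rho_1$.

By density, it suffices to consider compactly supported nonzero functions $u=\max(f,0)$, where $f$ is a Morse function having $0$ as a regular value. Put
$$U(s)=\inf\{t\ge0:|\{u>t\}|\le\omega s^n\}.$$
We identify functions of $s$ with radial functions on $\mathbb R^n$. Then $U$ is equimeasurable with $u$. On $[0,r_1]$ it is continuous, monotone, and $C^1$ off a finite set, hence absolutely continuous.

If $U(s)$ is a positive regular value of $u$, then $E_s=\{u>U(s)\}$ has volume $\omega s^n$, and we set $J(s)=\min\{\mathcal I(E_s),2\}$. For all other $s$ we set $J(s)=2$. Thus $\frac12\le J\le2$ on $(0,r_1]$.

At a regular value $t$, Hölder's inequality gives
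$$P(\{u>t\})^p\le\int_{\{u=t\}}|\nabla u|^{p-1}\Big(\int_{\{u=t\}}|\nabla u|^{-1}\Big)^{p-1}.$$
By the coarea formula, this yields the Pólya–Szegő estimate
$$n\omega\int_0^{r_1}J^p|U'|^ps^{n-1}ds\le\|\nabla u\|_p^p.\tag{15}$$
Since $U$ is nonincreasing and $n(p^*-p)/p=p^*$, we also have
$$\omega s^nU(s)^p\le\|u\|_p^p,\qquad\big\||z|U\big\|_{p^*}\le C\|u\|_p.\tag{16}$$
In particular, for $0<\theta\le p$ and $R>0$,
$$\|u\|_{p^*}^\theta\le\|U\|_{L^{p^*}(\mathbb B_R)}^\theta+CR^{-\theta}\|u\|_p^\theta.\tag{17}$$

### 6.2. Proof of Theorem 1

Define $s_n$ by $\omega s_n^n=|S^n|$. Let $j(s)$ be the value of $\mathcal I$ on a cap of volume $\omega s^n$ in the unit sphere. Then $j<1$ on $(0,s_n]$, and $j(s)=1-\frac{n-1}{2(n+2)}s^2+o(s^2)$ near $0$. Hence $j(s)\le1-cs^2$ on the whole interval.

Theorem 4(b) gives $J(s)\ge1-Cs^2$. We can therefore fix a uniform small $b>0$ such that $R=bs_n\le r_1$ and $j(s/b)\le J(s)$ on $(0,R)$.

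On the sphere of radius $b$, let $\tilde u$ be the radial function equal to $U(s)$ on the boundary of the cap of volume $\omega s^n$. It is equimeasurable with $U|_{\mathbb B_R}$. By (15),
$$\|\nabla\tilde u\|_p^p=n\omega\int_0^Rj(s/b)^p|U'|^ps^{n-1}ds\le\|\nabla u\|_p^p.$$
Applying the spherical inequality to $\tilde u$ gives
$$\|U\|_{L^{p^*}(\mathbb B_R)}^\theta\le K^\theta\|\nabla u\|_p^\theta+Cb^{-\theta}\|u\|_p^\theta.$$
Now use (17). The last sentence of the theorem follows because $(I_p^{\min(p,2)})$ holds on the sphere, by [4, 5] for $p>1$ and by [3] for $p=1$. ∎

### 6.3. Proof of Theorem 2(a) for $p\le\sqrt n$

Given Theorem 4(a), this case follows the argument of [16]. Fix a uniform $R\le r_1$ such that $J(s)\ge1-s/R$ on $(0,R)$. For $r\le R$, put
$$W(r)=\int_r^R(1-s/R)|U'(s)|\,ds,\qquad G(r)=\int_r^RU(s)\,ds,$$
and extend both functions by zero. Integration by parts gives $U=W+R^{-1}(|z|U+G)$ on $\mathbb B_R$. Outside $\mathbb B_R$, the same relation holds with $\le$.

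The Euclidean Sobolev inequality and (15) give $\|W\|_{p^*}\le K\|\nabla u\|_p$ and $\|G\|_{p^*}\le K\|u\|_p$. Together with (16), this proves $(I_p^1)$. ∎

### 6.4. Proof of Theorem 2(a) for $p>\sqrt n$

Put $p'=p/(p-1)$ and $\beta=(n-p)/(p-1)$. Then $0<\beta<p$, and $\beta\le1$ exactly when $p\ge(n+1)/2$.

We use a capacitary change of variable, in the spirit of Maz'ya [15]. For $0<r\le R\le r_1$, define
$$N(r)=\beta\int_r^R(J^{-p'}-1)s^{-\beta-1}ds,$$
$$\varrho(r)^{-\beta}=\tfrac12R^{-\beta}+\beta\int_r^RJ^{-p'}s^{-\beta-1}ds=r^{-\beta}-\tfrac12R^{-\beta}+N(r).\tag{18}$$
The map $\varrho$ is increasing and locally bi-Lipschitz from $(0,R]$ onto $(0,\bar R]$, where $\bar R=2^{1/\beta}R$. Since $(\beta+1)(p-1)=n-1$,
$$(\varrho')^{1-p}\varrho^{n-1}=J^pr^{n-1}\quad\text{almost everywhere}.$$

Define a nonincreasing function $W$ by $W(\varrho(r))=U(r)$ for $r\le R$, and $W(t)=U(R)(\bar R/t)^\beta$ for $t\ge\bar R$. By (15) and (16),
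$$\|\nabla W\|_p^p\le\|\nabla u\|_p^p+CR^{n-p}U(R)^p\le\|\nabla u\|_p^p+CR^{-p}\|u\|_p^p.$$

Suppose that $r\le(1+\tau)\varrho(r)$ on $(0,R]$, where $0\le\tau\le C$. Then $U(r)\le W(r/(1+\tau))$ on this interval. The Euclidean Sobolev inequality for $W$ and (17) give
$$\|u\|_{p^*}^p\le(1+C\tau)K^p\|\nabla u\|_p^p+CR^{-p}\|u\|_p^p.\tag{19}$$
It remains to estimate $\tau$. By Theorem 4(a),
$$J(s)^{-p'}-1\le C\max\{1-J(s),0\}\le Cs.\tag{20}$$

**Case $\beta>1$.** Here $N(r)\le Cr^{1-\beta}$. With $\beta'=\beta/(\beta-1)$, Young's inequality gives
$$(r/\varrho)^\beta\le1+Cr-\tfrac12(r/R)^\beta\le1+CR^{\beta'}.$$
So (19) holds with $\tau=CR^{\beta'}$ for every $R\le r_1$.

Put $X=K\|\nabla u\|_p$ and $Y=\|u\|_p$, and note that $\theta_*=p\beta'/(p+\beta')$. If $R=(Y/X)^{p/(p+\beta')}$ is at most $r_1$, this choice gives
$$\|u\|_{p^*}^p\le X^p\big(1+C(Y/X)^{\theta_*}\big).$$
Raising to the power $\theta_*/p\le1$ proves $(I_p^{\theta_*})$. Otherwise $X\le CY$, and (19) with $R=r_1$ gives $\|u\|_{p^*}\le CY$, which also suffices.

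**Case $\beta\le1$.** We claim that
$$N(r)\le C,\qquad\text{uniformly in }u\text{ and }0<r\le R\le r_1.\tag{21}$$
Granting this, fix $R$ so small that $\frac12R^{-\beta}\ge C$. Then (18) gives $\varrho(r)\ge r$, and (19) with $\tau=0$ is $(I_p^p)$.

For $\beta<1$, the claim follows from (20). For $\beta=1$, which includes $(n,p)=(3,2)$, the bound (20) loses a logarithm. We remove it by using that the level sets are nested.

Call $s\in(0,R]$ *good* if $J(s)\le1+\varepsilon_0$. If $s$ is not good, then
$$J(s)^{-p'}-1\le-c.\tag{22}$$
If $s$ is good, let $x_s$ be the point given by (14) for $E_s$.

Suppose that $t\le s\le4t$ are both good. Then $E_t\subset E_s$, and
$$|E_t\cap B(x_t,Lt)|\ge(1-\sigma)4^{-n}|E_s|>\sigma|E_s|.$$
By (14), the balls $B(x_t,Lt)$ and $B(x_s,Ls)$ intersect. Thus
$$d(x_s,x_t)\le2Ls.\tag{23}$$

Fix $r$. Let $k\ge0$ be the least integer such that $[2^kr,2^{k+1}r)$ contains no good point, and put $b=2^kr$.

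If $k\ge1$, choose a good point in each earlier dyadic interval, and let $x_*$ be the centre associated with the first one. Chaining (23) gives $d(x_s,x_*)\le12Ls$ for every good $s\in[r,b)$. By (14), (20), (22), Fubini's theorem and Proposition 8,
$$\begin{aligned}\int_r^{\min(b,R)}\frac{J^{-p'}-1}{s^2}\,ds&\le C\int_0^R\Big(s^{-n}\mu(B(x_*,44Ls))+s^{-1/2}\Big)ds\\&\le C\int_{B(x_*,\rho_1)}d(x_*,y)^{1-n}d\mu(y)+C\le C.\end{aligned}$$
If $k=0$, this part of the integral is empty.

If $b\ge R/2$, the rest of $N(r)$ is at most $C$ by (20). If $b<R/2$, use (22) on $[b,2b)$ and (20) on $[2b,R]$. The rest of $N(r)$ is then at most
$$-\frac cb+C\log\frac1b,$$
which is bounded above for $0<b\le1$. This proves (21), and hence Theorem 2(a). ∎

## 7. Proof of Theorem 2(b)

**The metric.** Fix $\chi\in C_c^\infty(\mathbb B_2)$ equal to $1$ on $\mathbb B_1$, and a small $\varepsilon>0$. For $0<\lambda<1$, put
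$$\alpha=\varepsilon\lambda,\qquad Q=\lambda^2+|z|^2,\qquad\varphi_\lambda=-\tfrac\alpha2\,\chi\log Q.$$
With $C$ independent of $\varepsilon$ and $\lambda$,
$$|\varphi_\lambda|+|\partial\varphi_\lambda|\le C\varepsilon,\qquad|\partial\varphi_\lambda|^2+|\partial^2\varphi_\lambda|\le C\varepsilon\lambda/Q.\tag{24}$$
Let $\varphi(z)=\sum_{k\ge1}\varphi_{2^{-k}}(z-5ke_1)$ and $g=e^{2\varphi}\delta$. The summands have disjoint supports, and $g$ is smooth and complete.

On the unit ball about a centre, the conformal change formula gives
$$\mathrm{Ric}=\frac{2(n-1)\alpha\lambda^2}{Q^2}\,\delta+\frac{(n-2)\alpha(2-\alpha)}{Q^2}\big(|z|^2\delta-z\otimes z\big)\ge0.$$
Elsewhere the curvature is bounded, by (24). So Ricci is bounded below.

A $g$-geodesic has Euclidean curvature at most $|\partial\varphi|\le C\varepsilon$. If its length is at most $1$, its tangent therefore stays within angle $\pi/3$ of a fixed direction. In particular, it is not a loop. It meets at most two of the supports, and $\int_{\mathbb R}\lambda(\lambda^2+t^2)^{-1}dt=\pi$. Hence (24) gives $\int|\mathrm{Rm}|\le C\varepsilon$ along it.

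A Jacobi field $Z$ vanishing at both ends of such a geodesic satisfies
$$\int|Z'|^2\le\sup|Z|^2\int|\mathrm{Rm}|\le C\varepsilon\int|Z'|^2.$$
Thus $Z=0$ when $\varepsilon$ is small. Klingenberg's lemma gives $\mathrm{inj}\ge1/2$, so (H1) holds. We now fix $\varepsilon$.

**Test functions for $p>1$.** Only $p<(n+1)/2$ needs to be considered, so $\beta=(n-p)/(p-1)>1$. Let
$$V=(1+|z|^{p'})^{-(n-p)/p},\qquad\ell=\tfrac12\log(1+|z|^2).$$
The function $V$ is a Euclidean extremal, and it decays like $|z|^{-\beta}$. Define $R$ by $R^{-\beta}=\tau\lambda$, where $\tau>0$ is small and fixed. Then $R\lambda\to0$ as $\lambda\to0$.

About the centre with parameter $\lambda$, take
$$u(z)=\max\{V(z/\lambda)-V(R),0\}.$$
On its support, $\varphi(z)=-\alpha\log\lambda-\alpha\ell(z/\lambda)$. The constant term cancels in the Sobolev quotient. Since $V^{p^*-1}$ is integrable,
$$\frac{\|\nabla u\|_p^p}{\|u\|_{p^*}^p}\le\frac{\int e^{-(n-p)\alpha\ell}|\nabla V|^p}{\big(\int e^{-n\alpha\ell}V^{p^*}-CR^{-\beta}\big)^{p/p^*}}=K^{-p}\big(1-(n-p)\alpha(\ell_1-\ell_0)+O(\alpha^2+R^{-\beta})\big).$$
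Here $\ell_1$ and $\ell_0$ are the means of $\ell$ with respect to $|\nabla V|^pdz$ and $V^{p^*}dz$. The ratio of these two densities is a constant multiple of $|z|^{p'}$. Both this ratio and $\ell$ increase strictly with $|z|$, so $\ell_1>\ell_0$. For $\tau$ and $\lambda$ small, we obtain
$$K\|\nabla u\|_p\le(1-c\lambda)\|u\|_{p^*}.\tag{25}$$
Since $n-\beta p=p-\beta$, we also have
$$\frac{\|u\|_p}{\|u\|_{p^*}}\le C\lambda R^{\max(1-\beta/p,\,0)}\log R\le C\lambda^{1/\theta_*}|\log\lambda|.\tag{26}$$

**Test functions for $p=1$.** Take $u=1_{\mathbb B_\lambda}$, which is admissible by approximation in $BV$. Then (25) holds because the value of $\ell$ on $\partial\mathbb B_1$ exceeds its mean over $\mathbb B_1$. Moreover $\|u\|_1\le C\lambda\|u\|_{n/(n-1)}$, so the final bound in (26) holds as well.

In both cases, $(I_p^\theta)$ would imply
$$1\le(1-c\lambda)^\theta+C\lambda^{\theta/\theta_*}|\log\lambda|^\theta.$$
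If $\theta>\theta_*$, this is false as $\lambda=2^{-k}\to0$. ∎

## 8. Proof of Theorem 3

A lower Ricci bound and an upper scalar curvature bound together bound $|\mathrm{Ric}|$. The two conditions of the theorem therefore imply (H2), and Theorem 1 gives $(I_2^2)$.

Conversely, assume $(I_2^2)$. Since $n\ge4$, the scalar curvature is bounded above [11, Prop. 5.1]. By Carron's lemma (see [11]), the Sobolev embedding also implies $\inf_x|B(x,1)|>0$. The remaining argument is a small-scale analogue of Ledoux's rigidity theorem [14].

Let $v(r)$ be the volume of a ball of radius $r$ in the hyperbolic comparison space, and put
$$\vartheta(r)=\inf_x\frac{|B(x,r)|}{v(r)}.$$
By Bishop–Gromov, $\vartheta(r)$ increases to some $\vartheta_0\in(0,1]$ as $r\downarrow0$. Choose $x_k$ with $|B(x_k,k^{-2})|/v(k^{-2})\le\vartheta_0+1/k$. For fixed $t>0$ and large $k$,
$$\vartheta(t/k)\le\frac{|B(x_k,t/k)|}{v(t/k)}\le\vartheta_0+\frac1k.$$
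Thus $k^n|B(x_k,t/k)|\to\vartheta_0\omega t^n$ for every $t>0$.

Let $f\in C_c^\infty(\mathbb R^n)$ be radial. Apply $(I_2^2)$ to $f(k\,d(x_k,\cdot))$, multiply by $k^{n-2}$, and let $k\to\infty$. The $L^2$ term disappears, and we obtain
$$\vartheta_0^{(n-2)/n}\|f\|_{2^*}^2\le\vartheta_0K^2\|\nabla f\|_2^2 .$$
Since $K$ is sharp for radial functions, $\vartheta_0=1$. As $v(r)/(\omega r^n)\to1$, this is the volume condition of the theorem. ∎
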